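\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\ou}{\otimes_U}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\def\Ai{$A_\infty$}
\def\lto{\longrightarrow}

\title{Monoidal structures on filtered $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the category of filtered \Ai-algebras has no monoidal structure inducing Amorim's tensor product on the homotopy category, whatever underlying spaces and formulas are allowed. Only the invertibility of the constraints is at fault: we construct a strictly functorial model for the tensor product with non-invertible constraints that satisfy the pentagon and unit axioms. It induces a symmetric monoidal structure on the associated $\infty$-category. We also prove a universal property, and deduce a necessary and sufficient condition for a filtered \Ai-algebra to be a tensor product.
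\end{abstract}

\section{Introduction}

This paper determines in what sense the tensor product of filtered \Ai-algebras is monoidal. These curved algebras over the Novikov ring come from Lagrangian Floer theory \cite{FOOO}, and their tensor product $\otimes_\infty$ was defined by Amorim. His main theorem \cite[Theorem 1.1]{Amo} shows that $\otimes_\infty$ preserves quasi-isomorphism types, and that it is unital, commutative and associative up to quasi-isomorphism. His product of homomorphisms is not compatible with composition. In \cite[Section 3.2]{Amo} he expects it to be compatible up to homotopy, and suggests that the category of filtered \Ai-algebras is probably monoidal. We confirm the first expectation. We show that the second holds once quasi-isomorphisms are inverted, and fails for the category itself.

For classical \Ai-algebras, tensor products on the space $A\otimes B$ come from diagonals of the associahedra \cite{SU,MS}. Markl and Shnider \cite{MS} asked whether such a product is monoidal, and proved that no diagonal is coassociative. Laplante-Anfossi and Mazuir \cite{LM} proved that no diagonal of the multiplihedra is compatible with composition. Both obstructions concern universal formulas on $A\otimes B$, and leave room for a monoidal structure with larger underlying spaces. In the positive direction, and without curvature, Ornaghi \cite{Orn} showed that the homotopy category of \Ai-categories is closed symmetric monoidal. Tanaka \cite{Tan}, using \cite{COS}, did the same for the $\infty$-category. In the filtered setting, Fukaya \cite[Section 16]{Fuk} constructs tensor products of categories by means of bi-functors. Joyce \cite{Joy} has recently built $\infty$-categories of \Ai-algebras as explicit simplicial sets; we use localizations, and do not compare the two approaches.

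Let $\cA$ be the category of unital gapped filtered \Ai-algebras over a field $\K$, with unital filtered \Ai-homomorphisms, as defined in \cite{FOOO,Amo}. Let $\Ho(\cA)$ be its homotopy category.

\begin{thm}\label{intpos}
There is a bifunctor $\ou:\cA\times\cA\lto\cA$, preserving quasi-isomorphisms, with the following properties.
\begin{enumerate}
\item There are isomorphisms $A\ou B\cong A\otimes_\infty B$ in $\Ho(\cA)$ which identify $\varphi\ou\psi$ with Amorim's $\varphi\otimes_\infty\psi$. In particular $\otimes_\infty$ is a bifunctor on $\Ho(\cA)$.
\item We have $A\ou\K=A$, and there are natural quasi-isomorphisms
$$A\lto\K\ou A,\qquad A\ou(B\ou C)\lto(A\ou B)\ou C$$
which satisfy the pentagon and unit axioms exactly. That is, $\cA$ is a skew monoidal category in the sense of \cite{Szl}.
\item The $\infty$-category obtained from $\cA$ by inverting quasi-isomorphisms has a symmetric monoidal structure whose product is induced by $\ou$.
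\end{enumerate}
\end{thm}

Part (3) is the curved counterpart of the results of \cite{COS,Tan}, and like them rests on a dg envelope. A different skew monoidal structure, on dg-categories, was found by Shoikhet \cite{Sho}. Our main theorem says that no choice of model makes the constraints in part (2) invertible.

\begin{thm}\label{intneg}
There is no monoidal structure $\odot$ on $\cA$ such that $A\odot B$ is isomorphic to $A\otimes_\infty B$ in $\Ho(\cA)$, naturally in $A$ and $B$.
\end{thm}

Nothing is assumed about the size of $A\odot B$, the unit object or the associator. The functor $\odot$ need not be symmetric, continuous or given by formulas. The idea is to regard the exterior algebra $L$ on one generator of degree one as a noncommutative formal line, following \cite{KS}. A monoidal structure gives two commuting actions of $L$ on a suitable product $L\odot P$. We find a bounding cochain whose orbits under the two actions coincide. An argument in the style of Eckmann and Hilton \cite{EH} then forces two noncommuting coordinates to commute.

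The proof uses homomorphisms with $F_0\neq0$. It does not decide the corresponding question for the subcategory of strict homomorphisms, or for classical \Ai-algebras.

Our last theorem strengthens the criterion of \cite[Theorem 1.2]{Amo} to a characterization. It is stated in terms of \Ai-homomorphisms with two entries \cite{Lyu,Fuk}, which we call bi-homomorphisms. We write $H$ for cohomology in energy zero.

\begin{thm}\label{intcrit}
Morphisms $A\otimes_\infty B\to C$ in $\Ho(\cA)$ correspond bijectively, and naturally in $C$, to homotopy classes of bi-homomorphisms $F:(A,B)\to C$. The morphism corresponding to $F$ is invertible if and only if
$$K_F:H(A)\otimes H(B)\lto H(C),\qquad [a]\otimes[b]\longmapsto[F(a)]\cdot[F(b)]$$
is bijective. Thus $C\simeq A\otimes_\infty B$ if and only if there is an $F$ with $K_F$ bijective.
\end{thm}

As a consequence, the injectivity hypothesis of Amorim's criterion and one of his three commutation conditions can be dropped (Corollary \ref{commuting}).

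Section 2 fixes definitions and recalls the facts we need. In Section 3 we construct $\ou$ and prove Theorem \ref{intpos}. Section 4 contains the proof of Theorem \ref{intneg}, and Section 5 the proof of Theorem \ref{intcrit}.

\medskip\noindent{\bf Conventions:} The degree of $a$ is $|a|$, and $\|a\|=|a|-1$ is its degree in $A[1]$. Operations follow the sign rule of \cite{FOOO,Amo}, and a sign $\pm$ in a tensor formula is the Koszul sign. Coproducts are written in Sweedler notation. Localizations are formed in a larger universe.

\section{Filtered \Ai-algebras}

\subsection{\Ai-algebras and homomorphisms}

Let $\Lambda_0$ be the Novikov ring of series $\sum a_iT^{\lambda_i}$ with $a_i\in\K$ and $0\leq\lambda_i\to\infty$. Let $\Lambda_+$ be its maximal ideal. For a $\mathbb Z$-graded vector space $V$, let $\hat V$ be the $T$-adic completion of $V\otimes\Lambda_0$, graded by parity.

A \emph{gapped map of degree $j$} is a sum $\sum_{\beta\in G}f_\beta T^{E(\beta)}$ of linear maps $f_\beta$ of degree $j-\mu(\beta)$. Here $G$ is some submonoid of $\mathbb R_{\geq0}\times2\mathbb Z$, with projections $E$ and $\mu$, in which each set $E^{-1}([0,c])$ is finite. The term $\beta=0$ is the \emph{energy zero} part.

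Let $BA=\bigoplus_{k\geq0}A[1]^{\otimes k}$ be the tensor coalgebra. A \emph{filtered \Ai-algebra} is a graded vector space $A$ with a gapped map $\m=(\m_k):BA\to A[1]$ of degree one, such that $\m_{0,0}=0$ and the coderivation $\hat d$ determined by $\m$ squares to zero. It is \emph{flat} if $\m_0=0$. We always require a unit $e$ of degree zero:
$$\m_2(e,a)=(-1)^{|a|}\m_2(a,e)=a,\qquad \m_k(\ldots,e,\ldots)=0\quad(k\neq2).$$
We write $H(A)$ for the cohomology of $\m_{1,0}$, with the product $(-1)^{|a|}\m_{2,0}(a,b)$.

Given algebras $A_1,\ldots,A_n$, the tensor product $BA_1\otimes\cdots\otimes BA_n$ is a coalgebra with a codifferential $\hat d$ and a counit $\epsilon$. It is spanned by \emph{words} $w$, that is, tensor products of homogeneous letters from the $A_i[1]$. The empty word is $\emptyset$, and $\|w\|$ is the degree of $w$.

\begin{defn}
A \emph{multi-homomorphism} $F:(A_1,\ldots,A_n)\to C$ is a gapped map $BA_1\otimes\cdots\otimes BA_n\to C[1]$ of degree zero, with $F(\emptyset)\in\Lambda_+\hat C$, such that
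\begin{equation}\label{hom}
\epsilon(w)\m_0+\sum_{k\geq1}\m_k\big(F(w^{(1)}),\ldots,F(w^{(k)})\big)=F(\hat dw).
\end{equation}
We require that $F(e_{A_i})=e_C$, and that $F$ vanishes on words of length at least two containing a unit. We call $F$ \emph{strict} if $F(\emptyset)=0$.
\end{defn}

For $n=2$ these are the bi-homomorphisms. For $n=1$ they are the morphisms $F=(F_k)_{k\geq0}$ of $\cA$, and $F$ is a \emph{quasi-isomorphism} if $F_{1,0}$ induces an isomorphism on $H$. A multi-homomorphism $F$ can be composed with a morphism $G$ by the rule $(G\circ F)(w)=\epsilon(w)G_0+\sum_{k\geq1} G_k(F(w^{(1)}),\ldots,F(w^{(k)}))$.

\subsection{Filtered dg-algebras}

A \emph{filtered dg-algebra} $D$ is an object of $\cA$ in which $\m_k=0$ for $k\geq3$ and $\m_2$ has energy zero. We write
$$\m_0=-h,\qquad \m_1=-d,\qquad \m_2(u,v)=(-1)^{|u|}uv.$$
Then $D$ is associative, $d$ is a derivation, $dh=0$ and $d^2=[h,-]$. For a map $\tau$ with values in $D$, equation (\ref{hom}) reads
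\begin{equation}\label{twist}
h\epsilon+d\tau+\tau\hat d+\tau*\tau=0,\qquad(\tau*\tau)(w)=\sum(-1)^{\|w^{(1)}\|}\tau(w^{(1)})\tau(w^{(2)}).
\end{equation}

We call a morphism $F$ between filtered dg-algebras \emph{affine} if $F_k=0$ for $k\geq2$. It is a pair $(f,b)=(F_1,F_0)$, with $f$ a unital algebra map satisfying
\begin{equation}\label{affine}
f(du)=df(u)+[b,f(u)],\qquad f(h)=h+db+b^2.
\end{equation}
These are the usual morphisms of curved dg-algebras \cite{Pos}. Filtered dg-algebras and affine morphisms form a subcategory $\cD\subset\cA$.

We need the curved version of the well-known tensor product of an \Ai-algebra with a dg-algebra \cite{GZ}. For $A\in\cA$ and $D\in\cD$, identify $(A\otimes D)[1]$ with $A[1]\otimes D$ and put
$$\tilde\m_k(a_1\otimes u_1,\ldots,a_k\otimes u_k)=\pm\,\m_k(a_1,\ldots,a_k)\otimes u_1\cdots u_k.$$
The operations of $A\otimes D$ are $\tilde\m_0-e\otimes h$, $\tilde\m_1+1\otimes d$, and $\tilde\m_k$ for $k\geq2$. Given $F$ in $\cA$ and $(f,b)$ in $\cD$, let $F\otimes(f,b)$ have constant term $F_0\otimes1+e\otimes b$ and components $\pm F_k(a_1,\ldots,a_k)\otimes f(u_1\cdots u_k)$ for $k\geq1$.

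\begin{lem}\label{action}
This defines a bifunctor $\otimes:\cA\times\cD\to\cA$ which preserves quasi-isomorphisms. It restricts to a symmetric monoidal structure on $\cD$, and there are natural identifications
$$\K\otimes D=D,\qquad A\otimes\K=A,\qquad(A\otimes D)\otimes D'=A\otimes(D\otimes D').$$
\end{lem}
\begin{proof}
The $\tilde\m_k$ satisfy the \Ai-equations because $D$ is associative, and they anticommute with $1\otimes d$ because $d$ is a derivation. By unitality, $-e\otimes h$ contributes to the \Ai-equations only through $\tilde\m_2$. There it gives $-1\otimes[h,-]$, which cancels $(1\otimes d)^2$.

Similarly $F\otimes1$ is compatible with $\tilde\m$ and with $1\otimes d$. It sends $e\otimes h$ to itself and kills longer words containing $e\otimes h$, so it is a morphism. Inserting copies of $e\otimes b$ in the operations only replaces $d$ by $d+[b,-]$ and $h$ by $h+db+b^2$. Hence $1\otimes(f,b)$ is a morphism by (\ref{affine}).

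Each of these two constructions respects composition. Since $F$ is unital, their composite in either order is $F\otimes(f,b)$. On $\cD\times\cD$ we obtain the usual tensor product, with $(f,b)\otimes(f',b')=(f\otimes f',b\otimes1+1\otimes b')$. The identifications follow from the formulas, and the claim about quasi-isomorphisms is the K\"unneth theorem.
\end{proof}

\subsection{Homotopies and bounding cochains}

Let $I$ be the algebra of simplicial cochains on an interval, with basis $u_0,u_1,u_{01}$. The endpoints give two maps $C\otimes I\to C$, which have a common section that is a quasi-isomorphism. A \emph{homotopy} between two multi-homomorphisms to $C$ is a multi-homomorphism to $C\otimes I$ with these endpoints. We write $\sim$ for the resulting equivalence relation. It is compatible with composition by Lemma \ref{action}, and $\Ho(\cA)=\cA/\!\sim$.

\begin{thm}[{\cite[Theorem 4.2.45]{FOOO}}]\label{whitehead}
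Every quasi-isomorphism in $\cA$ has an inverse in $\cA$ up to homotopy.
\end{thm}

Thus $\Ho(\cA)$ is the localization of $\cA$ at the quasi-isomorphisms. We also note that a strict quasi-isomorphism $F$ of flat algebras induces an isomorphism on $\m_1$-cohomology over $\Lambda_0$. Indeed, the cone of $F_1$ is contractible in energy zero, and a geometric series corrects the contraction.

A \emph{point} of $A$ is a morphism $\K\to A$. It is the same as a bounding cochain with zero potential, namely an odd element $t\in\Lambda_+\hat A$ with $\sum_k\m_k(t,\ldots,t)=0$. In particular $\K$ has no endomorphism but the identity. Inserting $t$ in the operations gives a flat algebra $A^t$. The morphism $A^t\to A$ with $F_0=t$, $F_1=1$ and no other components is an isomorphism that sends the point $0$ to $t$. So any chosen point can be moved to $0$, and then morphisms preserving the chosen points are strict.

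\section{A functorial tensor product}

\subsection{Definition of the tensor product}

The following construction extends the enveloping dg-algebra of \cite{AC} to several entries and to non-strict morphisms. Given $A_1,\ldots,A_n\in\cA$, take the free unital algebra on symbols $\ang w$ of degree $\|w\|+1$, linear in $w$, with $\ang\emptyset=0$. Put $\tau(w)=\ang w$, and define an element $h$ and a derivation $d$ by
$$h=-\ang{\hat d\emptyset},\qquad d\ang w=-\ang{\hat dw}-(\tau*\tau)(w)\quad(w\neq\emptyset).$$
Let $J$ be the ideal generated by the elements $\ang{e_{A_i}}-1$ and by the $\ang w$ with $w$ of length at least two and containing a unit. Let $U(A_1,\ldots,A_n)$ be the quotient by $J$.

\begin{lem}\label{envelope}
$U=U(A_1,\ldots,A_n)$ is a filtered dg-algebra and $\tau$ is a strict multi-homomorphism to $U$. Every multi-homomorphism to a filtered dg-algebra is $(f,b)\circ\tau$ for a unique affine morphism $(f,b)$.
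\end{lem}
\begin{proof}
Equation (\ref{twist}) holds in the free algebra by construction. The operator $g\mapsto dg-(-1)^{|g|}g\hat d$ is a derivation of the convolution product. Applying it to (\ref{twist}) gives $(dh)\epsilon+d^2\tau-[h,\tau]=0$. Hence $dh=0$ and $d^2=[h,-]$.

Next we check that $d$ preserves $J$. Every word in $\hat de_{A_i}$ has length two and contains the unit, so $d\ang{e_{A_i}}\in J$. Now let $w$ have length at least two, and mark a unit in it. Let $w^\circ$ be the word with this letter deleted, and let $p$ be the total shifted degree of the letters to its left. Modulo $J$, only two terms of $\ang{\hat dw}+(\tau*\tau)(w)$ survive. In the first, the unit is multiplied with its left neighbour in $BA_i$ or, if it has none, is split off as $w^{(1)}$. In either case the term is $-(-1)^p\ang{w^\circ}$. In the second, the unit is multiplied with its right neighbour or is split off as $w^{(2)}$, and the term is $(-1)^p\ang{w^\circ}$. The two cancel.

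Finally, let $\tau'$ be a multi-homomorphism to $D\in\cD$. We must take $b=\tau'(\emptyset)$ and $f\ang w=\tau'(w)$ for $w\neq\emptyset$. Unitality of $\tau'$ says that $f$ kills $J$. Equation (\ref{twist}) for $\tau'$ is exactly (\ref{affine}) on the generators.
\end{proof}

\begin{lem}\label{kunneth}
The map $a_1\otimes\cdots\otimes a_n\mapsto\ang{a_1}\cdots\ang{a_n}$ induces an isomorphism
$$H(A_1)\otimes\cdots\otimes H(A_n)\lto H(U(A_1,\ldots,A_n)).$$
\end{lem}
\begin{proof}
We work in energy zero, where this is a chain map. If some $A_i$ is zero, both sides vanish. Otherwise choose complements $\bar A_i$ to the units, so that $U$ is free on the nonempty words with letters in the $\bar A_i$. Filter both sides by the number of such letters. The filtrations are exhaustive and bounded below, so we may pass to the associated graded. There only the differential of $A_i/\K e$ and the splitting of words remain.

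Fix the number $k_i$ of letters from each $\bar A_i$, not all zero. After filtering once more, by the finitely many possible numbers of factors $\ang w$, we may compute first with the differential of the $\bar A_i$ and then with the splitting. A product of words corresponds to a chain from $0$ to $(k_1,\ldots,k_n)$ in the poset $\prod_i\{0,\ldots,k_i\}$, and splitting inserts a vertex. So, up to a shift, we obtain $\bigotimes_iH(\bar A_i)^{\otimes k_i}$ tensored with the reduced simplicial cochains of the proper part of this poset.

If some $k_i\geq2$, the proper part is contractible, since the top element is not a join of atoms. Otherwise the poset is Boolean, its proper part is a sphere, and any maximal chain generates the cohomology. These are exactly the classes in the image of our map.
\end{proof}

For $n=1$, Lemma \ref{envelope} says that $U:\cA\to\cD$ is left adjoint to the inclusion. We write $\eta_A:A\to UA$ for the unit of the adjunction and $c_D:UD\to D$ for the counit. By Lemma \ref{kunneth}, $\eta_A$ is a quasi-isomorphism. Hence so is $c_D$, and $U$ preserves quasi-isomorphisms. Note that $U\K=\K$.

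\begin{defn}
For $A,B\in\cA$ we set $A\ou B=A\otimes UB$.
\end{defn}

By Lemma \ref{action}, this is a bifunctor that preserves quasi-isomorphisms.

\subsection{Properties of the tensor product}

\begin{proof}[Proof of Theorem \ref{intpos}]
We begin with (2). For $B\in\cA$ and $D\in\cD$, let $\gamma_{B,D}:U(B\otimes D)\to UB\otimes D$ be the affine morphism with $\gamma_{B,D}\circ\eta=\eta_B\otimes1_D$. It is a natural quasi-isomorphism. The left unit constraint is $\eta$, and the associator is
$$a_{A,B,C}=1_A\otimes\gamma_{B,UC}:A\otimes U(B\otimes UC)\lto A\otimes UB\otimes UC.$$
For algebras $A,B,C,E$, the two sides of the pentagon are $1_A$ tensored with
$$(1\otimes\gamma_{C,UE})\circ\gamma_{B,U(C\otimes UE)}\quad\text{and}\quad(\gamma_{B,UC}\otimes1)\circ\gamma_{B\otimes UC,UE}\circ U(1_B\otimes\gamma_{C,UE}).$$
Both are affine, and both become $\eta_B\otimes\gamma_{C,UE}$ when composed with $\eta$. So they are equal. The four unit axioms are
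$$a_{\K,B,C}\circ\eta=\eta_B\ou1_C,\qquad a_{A,B,\K}=1,\qquad a_{A,\K,C}\circ(1_A\ou\eta_C)=1,\qquad\eta_\K=1.$$
The first is the definition of $\gamma$, and the second and fourth are immediate. The third is the identity $c_{UC}\circ U\eta_C=1$.

We turn to (3). Since $\eta$ and $c$ are natural quasi-isomorphisms, $U$ and the inclusion induce inverse equivalences between the $\infty$-categorical localizations of $\cA$ and $\cD$. The localization of a symmetric monoidal category at a class of maps stable under tensor product is symmetric monoidal, and so is the localization functor \cite[Proposition 4.1.7.4]{Lur}. We apply this to $\cD$. The resulting product of $A$ and $B$ is $UA\otimes UB$, and $\eta_A\otimes1$ identifies it naturally with $A\ou B$.

It remains to prove (1). By definition $A\otimes_\infty B=End_A\otimes End_B$, where $End_A$ is a filtered dg-algebra with a strict unital quasi-isomorphism $F_A:A\to End_A$ \cite[Section 3.1]{Amo}. The adjoint maps $UA\to End_A$ and $UB\to End_B$ give a quasi-isomorphism $UA\otimes UB\to A\otimes_\infty B$.

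Let $\varphi:D_1\to D_2$ be any morphism in $\cA$ between filtered dg-algebras. In $\Ho(\cA)$ it equals the zigzag of affine morphisms $D_1\leftarrow UD_1\to D_2$. For $D\in\cD$ the functor $-\otimes D$ descends to $\Ho(\cA)$. Therefore $\varphi\otimes1_D$ represents the product of $\varphi$ and $1_D$ for the monoidal structure in (3).

On inputs $v_i\otimes u_i$, the Koszul sign in $(\varphi\otimes1_D)_k$ has exponent $\sum_{p>q}|v_p||u_q|+\sum_q(k-q)|u_q|$. The second sum converts $u_1\cdots u_k$ into an iterated $\m_2$. So $\varphi\otimes1_D$ is the map $\varphi\otimes_{dg}id$ of \cite[Proposition 3.8]{Amo}. The other map of that proposition, $id\otimes_{dg}\psi$, is the conjugate of $\psi\otimes1$ by the symmetry. Amorim defines $\varphi\otimes_\infty\psi$ as the composite of these two maps, after transporting $\varphi$ and $\psi$ to the algebras $End$ by the maps $F_A$ and their homotopy inverses. It therefore represents the monoidal product of $\varphi$ and $\psi$, as does $\varphi\ou\psi$.
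\end{proof}

\section{Obstruction to a monoidal structure}

In this section we suppose that $\odot$ is a monoidal structure as in Theorem \ref{intneg}, and derive a contradiction.

For a complex $V$, let $\K\oplus V$ be the dg-algebra with $V\cdot V=0$, and let $\varepsilon$ be its augmentation. For $r\in\Lambda_0$, let $\sigma_r$ be the strict affine endomorphism that multiplies $V$ by $r$. We will use
$$L=\K\oplus\K x,\qquad P=\K\oplus\K y,\qquad |x|=1,\quad|y|=0.$$
The points of $L$ are the elements $rx$ with $r\in\Lambda_+$. A morphism $O$ out of $L$ is determined by the elements $O_k(x,\ldots,x)$, and
\begin{equation}\label{series}
O\circ(rx)=\sum_{k\geq0}O_k(x,\ldots,x)\,r^k.
\end{equation}

\subsection{The unit}

\begin{lem}
There is a full subcategory of $\cA$, containing $\K$, $L$ and $P$ and closed under $\odot$, which is monoidal with unit $\K$.
\end{lem}
\begin{proof}
We first show that a natural endomorphism $\theta$ of the identity functor of $\cA$ is trivial on these three objects. This is clear for $\K$. Let $N=\K\oplus\K y\oplus\K x$ with $\m_1y=x$. Since $\theta_N$ commutes with $\varepsilon$, its components on words in $x,y$ take values in the span of $x$ and $y$. Since it commutes with $\sigma_T$, they satisfy $T^k\theta_k=T\theta_k$, so only $\theta_1$ is nonzero. This is a chain map preserving parity, so it multiplies $x$ and $y$ by the same scalar. It fixes the point $Tx$, so the scalar is $1$. As $L$ is a subalgebra of $N$ and $P$ is a quotient of $N$, we get $\theta_L=1$ and $\theta_P=1$.

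Let $\one$ be the unit of $\odot$. In $\Ho(\cA)$ we have $\one\cong\one\otimes_\infty\K\cong\one\odot\K\cong\K$. So there are morphisms $u:\K\to\one$ and $v:\one\to\K$, and necessarily $vu=1$. Tensoring with $uv$ on the left or on the right gives two natural endomorphisms of the identity functor. The objects on which both are trivial are closed under $\odot$, and include $\K$, $L$ and $P$. For such an object $A$, the maps $u\odot1_A$ and $1_A\odot u$ are isomorphisms. They give unit constraints for $\K$, and the triangle axiom follows from naturality of the associator.
\end{proof}

From now on we use $\odot$ on this subcategory, and omit the constraints, as Mac Lane's coherence theorem allows. A $\odot$-product $X$ of copies of $L$ and $P$ has an augmentation $X\to\K$, the product of the maps $\varepsilon$. It has projections $p_i$ to its factors, obtained by applying $\varepsilon$ to the other factors. It also has a base point, the product of the points $0$, and inclusions $\iota_j$ of its factors, obtained by inserting $0$ in the other factors. We move the base point to $0$, so that $X$ is flat and all these maps are strict.

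\subsection{Two commuting actions}

Let $X$ be an object with an augmentation $X\to\K$, and let $V$ have zero differential. Let $g:X\to L$ and $f:X\to\K\oplus V$ be morphisms compatible with the augmentations. Let $\bar g$ be the coefficient of $x$ in $g$, and let $\bar f$ be the $V$-component of $f$. We define a morphism $g\cdot f:X\to\K\oplus V$, compatible with the augmentations, by
$$\overline{g\cdot f}\,(w)=\sum\bar g(w^{(1)})\,\bar f(w^{(2)}).$$
To see that this is a morphism, note that $g$ and $f$ together give a morphism $X\to\K\oplus(\K x\oplus V)$. We are composing it with the morphism to $\K\oplus V$ whose only nonzero components are $F_1(e)=e$ and $F_2(x,v)=v$. The latter is obtained by adjoining units to a map between algebras with zero operations. The product is natural in $X$ and satisfies $(g\cdot g')\cdot f=g\cdot(g'\cdot f)$.

Consider the morphisms
$$\pi=p_1\cdot p_2,\ \ \pi^{op}=p_2\cdot p_1:\ L\odot L\lto L,\qquad\pi'=p_2\cdot p_1:\ P\odot L\lto P.$$
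Associativity of the product gives
\begin{equation}\label{assoc}
\pi\circ(1\odot\pi)=\pi\circ(\pi\odot1),\qquad\pi'\circ(\pi'\odot1)=\pi'\circ(1\odot\pi^{op}).
\end{equation}
Put $W=L\odot P$, and define
$$\alpha=\pi\odot1_P:L\odot W\lto W,\qquad\beta=1_L\odot\pi':W\odot L\lto W.$$
Since $\odot$ is a bifunctor, these commute:
\begin{equation}\label{commute}
\alpha\circ(1\odot\beta)=\pi\odot\pi'=\beta\circ(\alpha\odot1).
\end{equation}

For $r\in\Lambda_0$ let $\lambda_r=\sigma_r\odot1_P$ and $\rho_r=1_L\odot\sigma_r$. These strict endomorphisms of $W$ commute with each other and are multiplicative in $r$. A point $t$ of $W$ has two \emph{orbit maps} $L\to W$,
$$O_t=\alpha\circ(1\odot t),\qquad O'_t=\beta\circ(t\odot1).$$
For $r\in\Lambda_+$ we have $\pi\circ(rx\odot1)=\sigma_r$ and $\pi'\circ(1\odot rx)=\sigma_r$. Hence
\begin{equation}\label{orbit}
O_t\circ(rx)=\lambda_r\circ t,\qquad O'_t\circ(rx)=\rho_r\circ t.
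\end{equation}

\begin{prop}\label{EH}
Let $t$ be a point of $W$ such that $O_t=O'_t$, and suppose that this morphism $O$ is strict. Then $O_1(x)=0$.
\end{prop}
\begin{proof}
By (\ref{assoc}) we have $\alpha(1\odot\alpha)=\alpha(\pi\odot1_W)$ and $\beta(\beta\odot1)=\beta(1_W\odot\pi^{op})$. Inserting $t$ in the factor $W$ gives
$$\alpha\circ(1\odot O)=O\circ\pi,\qquad\beta\circ(O\odot1)=O\circ\pi^{op}.$$
Now compose (\ref{commute}) with $1\odot O\odot1$. On $L\odot L\odot L$ we obtain
$$O\circ\pi\circ(1\odot\pi^{op})=O\circ\pi^{op}\circ(\pi\odot1).$$
That is, $O\circ f=O\circ g$ for $f=p_1\cdot p_3\cdot p_2$ and $g=p_3\cdot p_1\cdot p_2$.

Let $\xi_j=(\iota_j)_1(x)$, so that $(p_i)_1(\xi_j)=\delta_{ij}x$. The morphisms $f$ and $g$ are strict and have the same unit components. Their $x$-components vanish in arity less than three, and
$$\bar f(\xi_1,\xi_3,\xi_2)=1,\qquad\bar g(\xi_1,\xi_3,\xi_2)=0.$$
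So the values of $O\circ f$ and $O\circ g$ on $(\xi_1,\xi_3,\xi_2)$ differ by $O_1(x)$.
\end{proof}

\subsection{A bounding cochain with equal orbits}

We will construct a point that violates Proposition \ref{EH}. Although $\odot$ is not assumed continuous, (\ref{series}) and (\ref{orbit}) show that $\lambda_r\circ t$ and $\rho_r\circ t$ are power series in $r$. To exploit this, call a function $\Lambda_+\to\hat W$ \emph{analytic} if it has the form $g(r)=\sum_{k\geq0}g_kr^k$ with all $g_k\in\hat W$.

\begin{lem}\label{analytic}
\begin{itemize}
\item[{\bf(a)}] If all values of an analytic function lie in $T^a\hat W$, then so do its coefficients. In particular the coefficients are unique, and uniform limits of analytic functions are analytic.
\item[{\bf(b)}] Let $f(r,z)=\sum_{n\geq0}f_n(r)z^n$, with $f_n:\Lambda_+\to\hat W$. If $f(-,z)$ is analytic for every $z\in\Lambda_+$, then every $f_n$ is analytic.
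\end{itemize}
\end{lem}
\begin{proof}
Let $v$ be the $T$-adic valuation, and suppose that $v(g_j)<a$. Choose $\delta>0$ such that $v(g_j)+j\delta<a$ and the numbers $v(g_k)+k\delta$, for $g_k\neq0$, are distinct. The second condition excludes only countably many $\delta$. Then $v(g(T^\delta))=\min_k(v(g_k)+k\delta)<a$. This proves (a).

For (b), assume that $f_0,\ldots,f_{n-1}$ are analytic. By (a), so is the function $z^{-n}\big(f(r,z)-\sum_{k<n}f_k(r)z^k\big)$ for each $z\neq0$. It converges uniformly to $f_n$ as $z\to0$.
\end{proof}

The next lemma is the only remaining use of the comparison with $\otimes_\infty$. By Theorem \ref{intpos} and its proof, $W\cong L\otimes P$ in $\Ho(\cA)$, compatibly with the maps $\sigma_r$. Represent this isomorphism by a quasi-isomorphism $\kappa:W\to L\otimes P$.

\begin{lem}\label{kappa}
For every point $t$ of $W$ and every $r\in\Lambda_0$,
$$\kappa\circ\lambda_r\circ t=(\sigma_r\otimes1)\circ\kappa\circ t,\qquad\kappa\circ\rho_r\circ t=(1\otimes\sigma_r)\circ\kappa\circ t.$$
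The morphism $\kappa$ is strict, and $\kappa_1$ is a quasi-isomorphism over $\Lambda_0$. The projection $q:W\to P$ is injective on even $\m_1$-cohomology.
\end{lem}
\begin{proof}
The two equations hold up to homotopy, so it suffices to show that homotopic points of $L\otimes P$ are equal. A homotopy is a point $t_0\otimes u_0+t_1\otimes u_1+g\otimes u_{01}$, with $g$ even and of positive energy. Its Maurer--Cartan equation gives $t_0-t_1=\pm(t_0g-gt_1)$. Since $g$ is central, $(1\mp g)(t_0-t_1)=0$, and so $t_0=t_1$.

The base point of $W$ is fixed by $\lambda_0\rho_0$, while $\sigma_0\otimes\sigma_0$ sends every point to $0$. Hence $\kappa$ is strict, and $\kappa_1$ is a quasi-isomorphism by the remark after Theorem \ref{whitehead}. The even cohomology of $W$ is therefore free of rank two. It surjects onto $\hat P$, because $q$ has the strict section $\iota_2$. As $\hat P$ is also free of rank two, this surjection is an isomorphism.
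\end{proof}

For a formal series $\gamma(z)=\sum_{n\geq1}\gamma_nz^n$ with odd coefficients in $\hat W$, put $M(\gamma)=\sum_{k\geq1}\m_k(\gamma,\ldots,\gamma)$. We call $\gamma$ a \emph{curve} if $M(\gamma)=0$. Then $\gamma(z)$ is a point for each $z\in\Lambda_+$. A strict morphism $F$ acts on such series by $F\circ\gamma=\sum_kF_k(\gamma,\ldots,\gamma)$. This preserves curves and commutes with evaluation at $z\in\Lambda_+$.

\begin{lem}\label{extend}
Let $\gamma$ be a curve, $\xi\in\hat W$ an odd cocycle and $n\geq1$. There is a curve congruent to $\gamma+\xi z^n$ modulo $z^{n+1}$.
\end{lem}
\begin{proof}
The series $\gamma'=\gamma+\xi z^n$ satisfies $M(\gamma')\equiv0$ modulo $z^{n+1}$. Suppose in general that $M(\gamma')\equiv oz^j$ modulo $z^{j+1}$. The \Ai-equations and the homomorphism equation for $q$ give
$$\sum\m_k(\gamma',\ldots,M(\gamma'),\ldots,\gamma')=0,\qquad\sum q_k(\gamma',\ldots,M(\gamma'),\ldots,\gamma')=M(q\circ\gamma').$$
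We have $q\circ\gamma'=0$, because $\hat P$ has no odd elements. Taking coefficients of $z^j$ gives $\m_1o=0$ and $q_1o=0$. By Lemma \ref{kappa}, $o=\m_1\zeta$ for some odd $\zeta$. Subtracting $\zeta z^j$ from $\gamma'$ solves the equation modulo $z^{j+1}$, and we continue by induction.
\end{proof}

\begin{prop}\label{curve}
There is a curve $\gamma$ with $\gamma_1\neq0$ such that, for all $r\in\Lambda_+$,
\begin{equation}\label{equiv}
\lambda_r\circ\gamma(z)=\gamma(rz)=\rho_r\circ\gamma(z).
\end{equation}
\end{prop}
\begin{proof}
For $\xi\in\hat W$, let $\nu(\xi)$ be the coefficient of $x\otimes y$ in $\kappa_1\xi$. By Lemmas \ref{kappa} and \ref{extend}, there is a curve with $\nu(\gamma_1)=1$. Suppose that it satisfies (\ref{equiv}) modulo $z^n$, which is automatic for $n=1$. We will modify it in orders $z^n$ and higher so that (\ref{equiv}) holds modulo $z^{n+1}$ and $\nu(\gamma_1)$ is unchanged. The limit of this process is the required curve.

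Let $E_r$ be the linear part of $\lambda_r$. Modulo $z^{n+1}$, write
$$\lambda_r\circ\gamma(z)\equiv\gamma(rz)+R(r)z^n,\qquad\rho_r\circ\gamma(z)\equiv\gamma(rz)+S(r)z^n.$$
Both $R(r)$ and $S(r)$ are cocycles, being leading terms of differences of curves. For each $z\in\Lambda_+$, the left-hand sides are analytic in $r$ by (\ref{series}) and (\ref{orbit}). So Lemma \ref{analytic} gives expansions $R(r)=\sum R_kr^k$ and $S(r)=\sum S_kr^k$ whose coefficients are cocycles.

The relation $\lambda_{rs}=\lambda_r\lambda_s$ implies
$$R(rs)=s^nR(r)+E_rR(s).$$
Comparing coefficients of $s^n$, we find $R(r)+E_rR_n-r^nR_n=0$. By Lemma \ref{extend} we may replace $\gamma$ by a curve congruent to $\gamma+R_nz^n$ modulo $z^{n+1}$. This adds $E_rR_n-r^nR_n$ to $R(r)$, so the new curve has $R=0$.

For the new curve, the relation $\lambda_r\rho_s=\rho_s\lambda_r$ gives $E_rS(s)=r^nS(s)$, and hence $E_rS_n=r^nS_n$. Replace $\gamma$ by a curve congruent to $\gamma+S_nz^n$ modulo $z^{n+1}$. This makes $S=0$ by the previous argument applied to $\rho$, and it keeps $R=0$.

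The coefficient $\gamma_1$ changes only when $n=1$, and then $R(r)=E_r\gamma_1-r\gamma_1$. Apply Lemma \ref{kappa} to the points $\gamma(z)$ and compare the coefficients of $z\,x\otimes y$. This gives $\nu(E_r\gamma_1)=r\nu(\gamma_1)$. Thus $\nu(R(r))=0$ for all $r$, and $\nu(R_1)=0$. In the same way $\nu(S_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intneg}]
Let $\gamma$ be the curve of Proposition \ref{curve}, and let $t=\gamma(T)$. By (\ref{orbit}) and (\ref{equiv}),
$$O_t\circ(rx)=\sum_{k\geq1}T^k\gamma_k\,r^k=O'_t\circ(rx)\qquad\text{for all }r\in\Lambda_+.$$
By (\ref{series}) and Lemma \ref{analytic}(a), the morphisms $O_t$ and $O'_t$ are equal and strict, and $(O_t)_1(x)=T\gamma_1\neq0$. This contradicts Proposition \ref{EH}.
\end{proof}

\begin{rmk}
The proof applies $\odot$ only to the unit, to $\K$, $L$, $P$, $N$, and to their products. So the theorem holds for every full subcategory of $\cA$ containing these four algebras, such as the flat algebras or those with finite-dimensional cohomology. It also holds in the graded case $\mu=0$, where points have degree one and the obstructions of Lemma \ref{extend} lie in $H^2=0$. There is no conflict with the monoidal structure on $\cD$, because the morphisms $\pi$ and $\pi'$ are not affine.
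\end{rmk}

\section{Criterion for tensor product}

\begin{proof}[Proof of Theorem \ref{intcrit}]
Write $U=U(A,B)$, with its universal bi-homomorphism $\tau$. The map
$$w\otimes w'\longmapsto\epsilon(w')\,\ang w\otimes1+\epsilon(w)\,1\otimes\ang{w'}$$
is a bi-homomorphism $(A,B)\to UA\otimes UB$. Indeed, its two summands anticommute for the convolution product, so (\ref{twist}) holds. It induces an affine morphism $U\to UA\otimes UB$, which is a quasi-isomorphism by Lemma \ref{kunneth}. Composing with the map of Section 3.2, we obtain a strict quasi-isomorphism $U\to A\otimes_\infty B$.

We claim that $G\mapsto G\circ\tau$ is a bijection from morphisms $U\to C$ in $\Ho(\cA)$ to homotopy classes of bi-homomorphisms. Both sides are functors of $C\in\Ho(\cA)$. By Theorem \ref{whitehead} we may replace $C$ by $UC$, and so assume that $C\in\cD$. Surjectivity is then Lemma \ref{envelope}.

For injectivity, we first show that $G$ is homotopic to the affine morphism corresponding to $G\circ\tau$. Write $G=\hat G\circ\eta_U$ with $\hat G$ affine. Let $j:U\to U(U)$ be the affine morphism with $j\circ\tau=\eta_U\circ\tau$. Then $c_U\circ j=1=c_U\circ\eta_U$, the first equality by uniqueness in Lemma \ref{envelope}. As $c_U$ is a quasi-isomorphism, $j\sim\eta_U$. Hence $G\sim\hat G\circ j$, which is the required affine morphism. Next, $C\otimes I$ is a filtered dg-algebra. So Lemma \ref{envelope} turns a homotopy of bi-homomorphisms into a homotopy of the corresponding affine morphisms. This proves the claim.

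Finally, if $F\sim G\circ\tau$ then $K_F=H(G)\circ K_\tau$, and $K_\tau$ is bijective by Lemma \ref{kunneth}. So $K_F$ is bijective exactly when $G$ is a quasi-isomorphism.
\end{proof}

We end by comparing this with Amorim's criterion. For words $\mathbf a\in BA$ and $\mathbf b\in BB$, let $Sh(\mathbf a;\mathbf b)$ be the sum of their shuffles, with Koszul signs.

\begin{cor}\label{commuting}
Let $A,B,C\in\cA$, where $A$ and $B$ are subspaces of $C$ with the same unit and $\m^C_k$ restricts to $\m^A_k$ and $\m^B_k$ for $k\geq1$. Suppose that
$$\m^C_0=\m_0^A+\m_0^B,\qquad\m^C(Sh(\mathbf a;\mathbf b))=0\quad\text{for all nonempty }\mathbf a,\mathbf b.$$
If multiplication $H(A)\otimes H(B)\to H(C)$ is bijective, then $C$ and $A\otimes_\infty B$ are related by a zigzag of strict quasi-isomorphisms.
\end{cor}
\begin{proof}
Put $F(a)=a$ and $F(b)=b$ on single letters, and $F=0$ on all other words. On $\mathbf a\otimes\mathbf b$, the left-hand side of (\ref{hom}) is $\m^C(Sh(\mathbf a;\mathbf b))$. The right-hand side is $\m_0^A+\m_0^B$ if both words are empty. It is $\m^A(\mathbf a)$ or $\m^B(\mathbf b)$ if exactly one is nonempty, and zero otherwise. So $F$ is a strict bi-homomorphism, and $K_F$ is the multiplication map. The zigzag is
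$$C\lto UC\longleftarrow U(A,B)\lto A\otimes_\infty B,$$
where the middle arrow corresponds to $\eta_C\circ F$.
\end{proof}

The two displayed conditions follow from parts (a) and (b) of the definition of commuting subalgebras \cite[Definition 5.2]{Amo}. So \cite[Theorem 1.2]{Amo} holds without part (c) of that definition, and without assuming that the product map is injective on cochains.

\begin{thebibliography}{99}
\small

\bibitem{Amo} L. Amorim, \emph{Tensor product of filtered $A_\infty$-algebras}, arXiv:1404.7184.

\bibitem{AC} J. Armstrong and P. Clarke, \emph{Curved $A_\infty$-categories: adjunction and homotopy}, arXiv:1506.03711.

\bibitem{COS} A. Canonaco, M. Ornaghi and P. Stellari, \emph{Localizations of the categories of $A_\infty$ categories and internal Homs over a ring}, arXiv:2404.06610.

\bibitem{EH} B. Eckmann and P. Hilton, \emph{Group-like structures in general categories I}, Math. Ann. 145 (1962), 227--255.

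\bibitem{Fuk} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, SIGMA 21 (2025), 031.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics 46, 2009.

\bibitem{GZ} M. Gaberdiel and B. Zwiebach, \emph{Tensor constructions of open string theories I}, Nuclear Phys. B 505 (1997), 569--624.

\bibitem{Joy} D. Joyce, \emph{An $\infty$-category approach to $A_\infty$-algebras and $A_\infty$-categories}, arXiv:2611.24690.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Physics 757, Springer, 2009.

\bibitem{LM} G. Laplante-Anfossi and T. Mazuir, \emph{The diagonal of the multiplihedra and the tensor product of $A_\infty$-morphisms}, J. \'Ec. polytech. Math. 10 (2023), 405--446.

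\bibitem{Lur} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Lyu} V. Lyubashenko, \emph{$A_\infty$-morphisms with several entries}, Theory Appl. Categ. 30 (2015), 1501--1551.

\bibitem{MS} M. Markl and S. Shnider, \emph{Associahedra, cellular $W$-construction and products of $A_\infty$-algebras}, Trans. Amer. Math. Soc. 358 (2006), 2353--2372.

\bibitem{Orn} M. Ornaghi, \emph{Tensor product of $A_\infty$-categories}, arXiv:2411.10300.

\bibitem{Pos} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011), no. 996.

\bibitem{SU} S. Saneblidze and R. Umble, \emph{Diagonals on the permutahedra, multiplihedra and associahedra}, Homology Homotopy Appl. 6 (2004), 363--411.

\bibitem{Sho} B. Shoikhet, \emph{The twisted tensor product of dg categories and a contractible 2-operad}, arXiv:1807.04305.

\bibitem{Szl} K. Szlach\'anyi, \emph{Skew-monoidal categories and bialgebroids}, Adv. Math. 231 (2012), 1694--1730.

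\bibitem{Tan} H. L. Tanaka, \emph{Unitalities and mapping spaces in $A_\infty$-categories}, preprint, 2024.

\end{thebibliography}
\end{document}
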